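\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{The filtrations of the mod $p$ kernels of the theta operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Mathematics subject classification}: Primary 11F33 $\cdot$ Secondary 11F46, 14G35\\
{\bf Key words}: Siegel modular forms mod $p$, Theta operator, Filtration, Hasse invariant.

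\begin{abstract}
Let $p\ge5$ and $1\le j<n$. We determine all filtrations of Siegel modular forms mod $p$ of degree $n$ and level prime to $p$ which are killed by $\Theta^{[j+1]}$, with no restriction on the weight. They are the integers $k\ge1$ with $2k\equiv0,1,\dots,j$ mod $p$, together with one explicit arithmetic progression in each of the other residue classes. For $p\ge\max\{2n+3,n(n+1)/2\}$, the same list holds for reductions of classical forms.
\end{abstract}

\section{Introduction}
By Serre \cite{Se} and Katz \cite{Ka}, an elliptic modular form mod $p$ killed by $q\,d/dq$ has filtration divisible by $p$. In degree $n$, B\"ocherer and Nagaoka \cite{BN1,BN2} introduced the operators $\Theta^{[j]}$, which multiply the Fourier coefficient at $T$ by the matrix of $j\times j$ minors of $T$. It is natural to ask which filtrations occur in their kernels.

B\"ocherer, Kikuta and Takemori \cite{BKT} studied forms $F$ of weight $k$ with $\Theta^{[j+1]}(F)\equiv0$ and $\Theta^{[j]}(F)\not\equiv0$ mod $p$. They proved that $p\mid 2k-j$ or $p-1\mid k-j/2$, provided that $k-j/2$ is less than about $p$, $2p$ or $3p$, according to parity. They conjectured that the filtration satisfies $p\mid2\omega_N(F)-j$ when $k$ is small compared with $p$. They also computed examples of degree $2$ and larger weight for which neither $2\omega_1(F)-1$ nor $\omega_1(F)$ is divisible by $p$.

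The kernel of $\Theta^{[1]}$ was treated by Weissauer \cite{We}. For $\Theta=\Theta^{[n]}$, the results known in large weight need an extra hypothesis. Choi, Choie and Richter \cite{CCR} and Raum and Richter \cite{RR} assume that a Fourier--Jacobi coefficient whose index is invertible mod $p$ has the same filtration as $F$. Yamauchi \cite{Ya} works in degree $2$ under a geometric non-vanishing condition. Further elements of the kernels were constructed in \cite{BKN,NT}, and mod $p$ singular forms were studied in \cite{BK}. For the geometric theory of theta operators see \cite{EFGMM,LP,Or}.

In this paper we determine the filtrations in the kernel of $\Theta^{[j+1]}$ for all $1\le j<n$ and all weights (Theorems \ref{main} and \ref{classical}). The answer does not depend on $n$. In particular, the congruence $2k\equiv r$ mod $p$ with $0\le r\le j$ holds for every filtration $k<(p^2-1)/2$, and we find the first filtration in each of the other residue classes.

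As in \cite{BKT}, we lower the degree by the theta decomposition of Jacobi forms and by a version of the integral extracts of \cite{BN3}. There are two further steps. In Section \ref{sec3} we show that an element of the kernel in an exceptional residue class vanishes to high order along the locus of $p$-rank $n-2$. In Section \ref{sec4} we construct forms attaining the resulting bounds, as traces from an Igusa covering. Section \ref{sec5} contains examples, and accounts for the exceptions computed in \cite{BKT}.

\section{Preliminaries}
\subsection{Siegel modular forms mod $p$}
Throughout, $p\ge5$ is a prime and $\beta=(p^2-1)/2$. We refer to \cite{FC} for the following notions. Let $X_n$ be a connected component of the moduli space over $\overline\F_p$ of principally polarized abelian varieties of dimension $n$ with full level $N\ge3$, where $p\nmid N$. We replace $N$ by a multiple prime to $p$ whenever convenient. Let $\overline X_n$ be a smooth projective toroidal compactification, $B$ the universal abelian scheme, $E$ its Hodge bundle, $\Lie=E^\vee$ and $\lambda=\det E$. If $8\mid N$, the theta constant $\vartheta=\sum_{x\in\Z^n}q^{x\,{}^t\!x/2}$ is a section of a square root $\lambda^{1/2}$.

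A \emph{form} of degree $n$ and weight $k\in\frac12\Z$ is a section of $\lambda^k$ on $\overline X_n$. It has an expansion $F=\sum a_F(T)q^T$ with $p$-integral $T$. Its \emph{rank} is the largest rank of $T$ mod $p$ with $a_F(T)\ne0$. Thus
\[
\Theta^{[j+1]}(F)=0\iff\rank F\le j .
\]
The rank of a product is at most the sum of the ranks.

The Hasse invariant $A$ has weight $p-1$ and expansion $1$. Let $V$ be its divisor. The \emph{filtration} of $F\ne0$ is
\[
w(F)=k-(p-1)\ord_VF .
\]
For a classical form $F\in M_k(\Gamma_1^{(n)}(N))_{\Z_{(p)}}$, we write as in \cite{BKT} $\omega_N(F)$ for the least weight of a classical form on $\Gamma_1^{(n)}(N)$ congruent to $F$ mod $p$.

\subsection{Theta operators}
We identify $\Omega^1_{X_n}$ with $\Sym^2E$ by the Kodaira--Spencer map. For $\xi,\xi'\in\Lie$, let $\partial_{\xi\xi'}$ be the vector field which takes the value $\frac12(e(\xi)e'(\xi')+e(\xi')e'(\xi))$ on $ee'$. On $X_n\setminus V$ the bundle $\lambda$ has a unique connection $\nabla$ with $\nabla A=0$. We write $\nabla_{\xi\xi'}$ for the derivative along $\partial_{\xi\xi'}$.

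If $\nu$ and $\nu'$ are fixed by the $p$-th power map $\xi\mapsto\xi^{[p]}$ of $\Lie$, then at the cusp $\nabla_{\nu\nu'}$ multiplies $q^T$ by $T(\nu,\nu')\in\F_p$. Hence these operators commute and equal their $p$-th powers. The rank of $F$ is the largest rank of a system of eigenvalues occurring in $F$. In particular it does not depend on the cusp.

\subsection{The $p$-rank strata}
Let $W\supset W'$ be the loci of $p$-rank $\le n-2$ and $\le n-3$. The loci $V,W,W'$ have pure codimension $1,2,3$, and their generic points have $a$-number $1$ \cite{NO}. The locus $V$ is irreducible for $n\ge2$, and $W$ is irreducible for $n\ge3$ \cite{CO}. For $n\ge2$, the boundary of $V$ in the minimal compactification has codimension $n$. So a section of $\lambda^k$ on $V$ is zero if $k<0$ and constant if $k=0$.

Near a point of $a$-number $1$, choose a basis $x_1,\dots,x_n$ of $\Lie$ with $x_{a+1}=x_a^{[p]}$, and write
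\[
x_{n+1}:=x_n^{[p]}=c_0x_1+c_1x_2+\dots+c_{n-1}x_n .
\]
Let $e_1,\dots,e_n$ be the dual basis and $\varpi=e_1\wedge\dots\wedge e_n$. Then $A=\pm c_0\varpi^{p-1}$, and $V,W,W'$ are the zero sets of $(c_0)$, $(c_0,c_1)$, $(c_0,c_1,c_2)$. Abbreviating $\partial_{x_ax_b}$ to $\partial_{ab}$, we have
\begin{equation}\label{conn}
\nabla_{ab}(f\varpi^k)=\Big(\partial_{ab}f+kf\,\frac{\partial_{ab}c_0}{c_0}\Big)\varpi^k .
\end{equation}

\begin{Lem}\label{local}
(1) There is a unit $\gamma$ with $dc_a\equiv\gamma\,e_1e_{a+1}$ mod $c_0$ for $0\le a<n$.

(2) For $n\ge2$, $V$ is normal and $\lambda^\beta|_V$ has a canonical section $b$ with divisor $W$.

(3) For $n=2$, the sections $\gamma^{-1}\varpi^{p-1}$ and $b$ on $V$ are killed by $\nabla_{22}$.
\end{Lem}
The section $b$ is a generalized Hasse invariant, cf.\ \cite{Oo}.
\begin{proof}
(1) Let $\mathcal H=H^1_{dR}(B)$, so that $\mathcal H/E=\Lie$. Frobenius gives a $p$-linear map $\varphi:\Lie\to\mathcal H$ which lifts $[p]$ and has horizontal values. It identifies $\Lie^{(p)}$ with a Lagrangian subbundle. Let $f\in\mathcal H$ lift $x_1$, and put
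\[
s'=\varphi(x_n)-\sum_{a\ge1}c_a\varphi(x_a),\qquad s=s'-c_0f\in E,\qquad \gamma=-\langle f,s'\rangle .
\]
Since $\langle\varphi(x_a),s'\rangle=0$, we have $s\equiv-\gamma e_1$ mod $c_0$. As $s'$ is nowhere zero, $\gamma$ is a unit near $V$. The Gauss--Manin connection gives
\begin{equation}\label{GM}
\nabla s=-f\,dc_0-\sum_{a\ge1}\varphi(x_a)\,dc_a-c_0\nabla f .
\end{equation}
Pairing with $e_{a+1}$ proves (1).

(2) By (1), the hypersurface $V$ is smooth outside the locus of $a$-number $\ge2$, which has codimension $2$ in $V$. So $V$ is normal. On its smooth part, $s$ spans the line bundle $L=E\cap\Lie^{(p)}$, and $dA$ trivializes $L^2\otimes\lambda^{p-1}$. We may thus identify
\begin{equation}\label{ident}
L^{-2}=\lambda^{p-1},\qquad s^{-2}=\gamma^{-1}\varpi^{p-1}.
\end{equation}
The pairing of $L\subset\Lie^{(p)}$ with $L^{(p)}\subset E^{(p)}$ is the section $b=c_1\gamma^ps^{-p-1}$ of $\lambda^\beta$. It extends to $V$ by normality.

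(3) Put $\partial=\partial_{22}$. By (1), $\nabla_\partial s$ and $\nabla_\partial s'$ are divisible by $c_0$. Hence, modulo $c_0^2$,
\[
\langle\nabla_\partial s,s'\rangle\equiv\langle\nabla_\partial s,s\rangle=s(x_2)^2\equiv0 .
\]
By \eqref{GM} the left side is congruent to $\gamma\,\partial c_0+c_0\,\partial\gamma$. Now use \eqref{conn} and $\partial c_1\equiv0$ mod $c_0$.
\end{proof}

Thus $W$ is a reduced complete intersection, and membership in a power of its ideal can be tested at its generic points. Among the $\nabla_{ab}$ only $\nabla_{11}$ has a pole, and its leading term gives Katz's congruence
\begin{equation}\label{katz}
k+\ord_VF\equiv0\bmod p\qquad\text{if $F\ne0$ has weight $k$ and rank $0$.}
\end{equation}

\subsection{Fourier--Jacobi expansions}
Let $S$ be $V$ or $W$, of codimension $g<n$, and let $I=I_S$ be its ideal. We write $\ord_S$ for the $I$-adic order. Let $R$ be the strict henselization of $X_n$ at the generic point of $S$, and put
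\[
\cN=\{\nu\in\Lie\otimes R\mid\nu^{[p]}=\nu\}\cong\F_p^{n-g}.
\]
For $\nu\in\cN$ we have $e_1(\nu)\in(c_0)$ and $e_a(\nu)\in I$ for $a\le g$. By Lemma \ref{local}, the operators $\nabla_{\nu\xi}$ ($\nu\in\cN$, $\xi\in\Lie$) preserve the powers of $I$. We denote by $F_0$ the projection of $F$ to the common kernel of the $\nabla_{\nu\nu'}$ ($\nu,\nu'\in\cN$).

On $\Lie/R\cN$ the $g$-th iterate of $[p]$ vanishes mod $I$. So $x_a\in R\cN+I^p\Lie$ for $a\ge g+2$, and therefore
\begin{equation}\label{y}
y:=c_0x_1+\dots+c_gx_{g+1}\in R\cN+I^p\Lie .
\end{equation}
Each $\nabla_{ab}$ lowers $\ord_S$ by at most $1$. Hence, if all $\nabla_{\nu\xi}F$ lie in $I^m$ and $m\le\ord_SF+p-1$, then all $\nabla_{y\xi}F$ lie in $I^m$.

A Fourier--Jacobi coefficient of $F$ of degree $g'$ has an index of size $n-g'$. It is a section of a line bundle on $B^{n-g'}$ over $X_{g'}$. If the index is $\equiv0$ mod $p$, it has a derivative $d$ along the fibres. The derivatives $D_\xi$ along one factor $B$ are linear over $X_{g'}$ and satisfy $D_\xi^p=D_{\xi^{[p]}}$.

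By a \emph{slice} of $F$ we mean the value of a Fourier--Jacobi coefficient at a torsion point with coordinates in $\Z_{(p)}$. It is a form of the same weight, of rank at most $\rank F$. These torsion points are dense in every fibre, because a Lagrangian subspace of the Tate module is not contained in that of a proper abelian subvariety.

\begin{Lem}\label{FJ}
Write $F=\sum_M\phi_Mq^M$ with $\phi_M$ of degree $g$. Ranks and congruences of indices are taken mod $p$.

(1) $\ord_SF=\min_M\ord_S\phi_M$. This is also the least order of the slices of any fixed degree $\ge g$.

(2) $\ord_S(F-F_0)=\min_{M\not\equiv0}\ord_S\phi_M$ and $\min_{\nu,\xi}\ord_S\nabla_{\nu\xi}F_0=\min_{M\equiv0}\ord_Sd\phi_M$.

(3) Let $\psi$ be a coefficient of degree $g+1$ and index $\equiv0$, and let $\nu$ generate $\cN$ for $X_{g+1}$. Then $\ord_SD_\nu\psi\ge\min_{\rank M\ge2}\ord_S\phi_M$.
\end{Lem}
\begin{proof}
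Complete $\overline X_n$ along the boundary with abelian part of dimension $g$. There $\Lie$ is an extension of the Lie algebra of the abelian part by that of a split torus. So the closure of $S$ is the inverse image of $S\subset X_g$, and $\cN$ is the cocharacter group of the torus mod $p$. The $\nabla_{\nu\nu'}$ multiply $\phi_M$ by the entries of $M$. For $M\equiv0$, the $\nabla_{\nu\xi}$ act as the derivatives along the fibres. As $S$ is irreducible, orders can be computed in this completion. Together with the density of the torsion points, this gives (1) and (2).

For (3), note that $D_\nu$ multiplies a coefficient $\phi_M$ of $\psi$ by $2M_{g+1,a}$, where $a>g+1$ labels the factor $B$. If this entry is nonzero mod $p$, then $\rank M\ge2$, since $M_{aa}\equiv0$.
\end{proof}

The next lemma is the reduction step of \cite{BKT}, with the orders recorded. Recall that a symmetric matrix of rank $r$ has an invertible principal submatrix of size $r$.

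\begin{Lem}\label{dec}
Let $M_0$ be an index of size $r\le n-g$ which is invertible mod $p$. The coefficient of $F$ of index $M_0$ has a theta decomposition $\sum_\alpha h_\alpha\vartheta_\alpha$, where the $h_\alpha$ are forms of degree $n-r$, weight $k-r/2$ and rank at most $\rank F-r$. The least order of the $h_\alpha$ along $S$ is the least order of the $\phi_M$ which have $M_0$ as the corresponding principal submatrix.

In particular, if $\rank F\le r<n$, then $\min_{\rank M=r}\ord_V\phi_M$ is infinite or congruent to $r/2-k$ mod $p$.
\end{Lem}
\begin{proof}
The line bundle of index $M_0$ has degree prime to $p$, so the classical theta functions $\vartheta_\alpha$ are a basis of its sections on every fibre \cite{Mu}. The exponents of $h_\alpha$ are the Schur complements of $M_0$ in the exponents of $F$. The last assertion follows from \eqref{katz}.
\end{proof}

\section{Main results and their proofs}\label{sec3}
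\subsection{Main results}
For $k\in\frac12\Z$, define $i(k)\in\{0,\dots,p-1\}$ by $2k+i(k)\equiv0$ mod $p$. For $j\ge1$ and $1\le i\le p-1-j$, put
\[
\kappa_j(i)=\frac{p-1}{2}\,(i+ep)+\varepsilon p ,
\]
where $e$ and $\varepsilon$ are as follows. If $j=1$, or $i\le2$, or $j=2$ and $i$ is odd, then $(e,\varepsilon)=(i,0)$, so that $\kappa_j(i)=i(p^2-1)/2$. In all other cases,
\[
(e,\varepsilon)=\begin{cases}
(i/2,\ 1)&(i\equiv0\bmod4),\\
((i+1)/2,\ 1)&(i\equiv1\bmod4),\\
(i/2+1,\ 1)&(i\equiv2\bmod4),\\
((i+1)/2,\ 2)&(i\equiv3\bmod4).
\end{cases}
\]
Note that $i(\kappa_j(i))=i$. We set
\[
\Omega_j=\{k\in\Z_{\ge1}\mid 2k\equiv r\bmod p\text{ for some }0\le r\le j\}\ \cup\bigcup_{i=1}^{p-1-j}\big(\kappa_j(i)+p\Z_{\ge0}\big).
\]

\begin{Thm}\label{main}
Let $p\ge5$ and $1\le j<n$.

(1) Let $F$ be a form of degree $n$ and integral weight with non-constant expansion. If $\Theta^{[j+1]}(F)=0$, then $w(F)\in\Omega_j$.

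(2) Every element of $\Omega_j$ is the filtration of such a form, of some level prime to $p$.
\end{Thm}

For classical forms we obtain the following.

\begin{Thm}\label{classical}
Let $1\le j<n$ and $p\ge\max\{2n+3,n(n+1)/2\}$. Let $F$ run over the elements of all $M_k(\Gamma_1^{(n)}(N))_{\Z_{(p)}}$ with $p\nmid N$ which are not constant mod $p$ and satisfy $\Theta^{[j+1]}(F)\equiv0$ mod $p$. Then the set of values of $\omega_N(F)$ is $\Omega_j$.
\end{Thm}

\begin{Cor}\label{exact}
In either theorem, the filtrations of those $F$ for which moreover $\Theta^{[j]}(F)$ is nonzero mod $p$ are exactly the $k\in\Omega_j$ with $2k-j\in p\Z_{\ge0}+2(p-1)\Z_{\ge0}$.
\end{Cor}

\begin{Rem}
(1) Every filtration $k<(p^2-1)/2$ in the kernel of $\Theta^{[j+1]}$ satisfies $p\mid2k-r$ for some $0\le r\le j$. This bound is optimal for each $j\le p-2$.

(2) The hypothesis on $p$ in Theorem \ref{classical} serves only to lift forms to characteristic zero. Theorem \ref{main} (1) applies to the reduction of a classical form for every $p\ge5$.
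\end{Rem}

\subsection{Vanishing along $W$}
In this subsection $F$ has degree $n\ge2$ and weight $k\in\frac12\Z$, and $i=i(k)$. At a generic point of $W$, let $J_t$ be the ideal generated by the $c_0^ac_1^{a'}$ with $2a+a'\ge t$.

\begin{Lem}\label{hor}
(1) Take $S=V$ and $1\le m<p$. If all $\nabla_{\nu\xi}F$ lie in $I_V^m$, then $F\in J_i+(c_0^m)$. In particular $b^i$ divides $F|_V$.

(2) If $\rank F\le1$ and $i\le p-2$, the hypothesis of (1) holds with $m=\lceil(i+1)/2\rceil$. Hence $b^i$ divides $F|_V$, and $\ord_WF\ge i/2$.
\end{Lem}
\begin{proof}
(1) By \eqref{y}, the operator $c_0\nabla_{11}+c_1\nabla_{21}$ sends $F$ into $(c_0^m)$. By Lemma \ref{local} and \eqref{conn}, it preserves $(c_0^m)$ and $J_t$, and acts on $J_t/J_{t+1}$ as multiplication by $\gamma(k+t/2)$. This is a unit for $0\le t<i$.

(2) A matrix $T$ of rank $\le1$ with $T(\nu,\nu)=0$ satisfies $T(\nu,\xi)=0$ for all $\xi$. So $\nabla_{\nu\xi}F_0=0$. If $F\ne F_0$, Lemmas \ref{FJ} and \ref{dec} give $2\ord_V(F-F_0)\equiv i+1$ mod $p$, whence $\ord_V(F-F_0)\ge m$. Finally $c_0^m\in J_i\subset I_W^{\lceil i/2\rceil}$.
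\end{proof}

\begin{Lem}\label{three}
Let $n=3$, $\rank F\le2$ and $i\le p-3$. Put $t=i/2$ if $i$ is even and $t=(i+p)/2$ if $i$ is odd. Then every coefficient $\phi$ of $F$ of degree $2$ and index divisible by $p$ satisfies $\ord_Wd\phi\ge t$.
\end{Lem}
\begin{proof}
We have $1-k\equiv t+1$ mod $p$ and $t+1<p$. By Lemmas \ref{FJ} (3) and \ref{dec} with $S=V$, $D_\nu\phi$ is divisible by $c_0^{t+1}$. Put $D=D_{x_1}$. Then $D_\nu=e_1(\nu)D+e_2(\nu)D^p$, where $c_0$ divides $e_1(\nu)$ and $e_2(\nu)$ is a unit of $R$. It follows that $\phi_a:=D^{1+a(p-1)}\phi$ is divisible by $c_0^{\min(a,t+1)}$.

The relation $D^{p^2}=c_0D+c_1D^p$ gives $c_0\phi_a=\phi_{a+p+1}-c_1\phi_{a+1}$. By descending induction, $\phi_a\in c_0^aI_W^{t-a}$ for $0\le a\le t$. So $D\phi$, and with it $D_{x_2}\phi=D^p\phi$, lies in $I_W^t$.
\end{proof}

If $\ord_WF=m$, the \emph{leading term} of $F$ is its image in $I_W^m/I_W^{m+1}$. We shall use that the gradients of the odd theta functions of order $4$ generate $E\otimes\lambda^{1/2}$, by very ampleness.

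\begin{Lem}\label{cubic}
Let $k<(p^3-9)/4$. The leading term of a nonzero form of degree $3$ and weight $k$ does not vanish identically on $W'$. The same holds for Jacobi forms of degree $3$ and weight $k$ with values in $E$.
\end{Lem}
\begin{proof}
In the second case, evaluate at a suitable torsion point and take the wedge product with two suitable gradients. This reduces us to a scalar form of weight $k+2<(p^3-1)/4$.

The bundle $I_W/I_W^2$ is an extension of $\lambda^{-\beta}$ by $\lambda^{1-p}$. So a leading term vanishing on $W'$ gives a nonzero section of $\lambda^{k'}$ on $W$ vanishing on $W'$, with $k'<(p^3-1)/4$. The boundary of $W$ in the minimal compactification has codimension $3$ in $W$. Hence $k'\lambda_1^4[W]\ge\lambda_1^3[W']>0$, where $\lambda_a$ is the $a$-th Chern class of $E$. By \cite{vdG},
\[
[W]=(p-1)(p^2-1)\lambda_2,\qquad[W']=(p-1)(p^2-1)(p^3-1)\lambda_3,
\]
and $\lambda_1^2=2\lambda_2$, $\lambda_2^2=2\lambda_1\lambda_3$. Thus $\lambda_1^4\lambda_2=4\lambda_1^3\lambda_3$ and $4k'\ge p^3-1$, a contradiction.
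\end{proof}

\begin{Prop}\label{mult}
If $\rank F<n$, $i\le p-n$ and $k<(p^3-9)/4$, then $\ord_WF\ge i/2$.
\end{Prop}
\begin{proof}
We use induction on $n$. The case $n=2$ is Lemma \ref{hor} (2). Let $n\ge3$ and $I=I_W$, and suppose that $m=\ord_WF<i/2$. Let $\phi_M$ be the coefficients of degree $2$. If $M$ has rank $r\ge1$, Lemma \ref{dec} and the induction hypothesis give $\ord_W\phi_M\ge(i+r)/2$. Hence
\begin{equation}\label{ind}
\phi_M\in I^{m+1}\quad(M\not\equiv0),\qquad\phi_M\in I^{m+2}\quad(\rank M\ge2).
\end{equation}

\emph{Step 1. For $M\equiv0$, the derivative of $\phi_M$ along the last factor $B$ lies in $I^{m+1}$.}

For $n=3$ this is Lemma \ref{three}. Let $n\ge4$. Let $\psi$ be a coefficient of degree $3$ and index $\equiv0$, and let $D=D_{x_1}$ act along its last factor. We have $\psi\in I^m$. By Lemma \ref{FJ} (3), \eqref{ind} and \eqref{y},
\begin{equation}\label{rel}
(c_0D+c_1D^p+c_2D^{p^2})\psi\in I^{m+2}.
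\end{equation}
We read this at a generic point of $W'\subset X_3$, where $c_0,c_1,c_2$ are regular parameters. It shows first that $D^{p^2}\psi\in I^{m+1}$. Let $\overline\psi$ be the image of $\psi$ in $I^m/I^{m+1}$, restricted to $W'$. It is a homogeneous polynomial in $c_0,c_1$, killed by $D^{p^2}$. By \eqref{rel} we have $c_0D\overline\psi=-c_1D^{p-1}(D\overline\psi)$, and iterating gives $D\overline\psi=0$. Since $D_{x_a}=D^{p^{a-1}}$, the whole derivative of $\overline\psi$ along the last factor vanishes. By Lemma \ref{cubic}, the derivative of $\psi$ along that factor lies in $I^{m+1}$. This proves Step 1.

\emph{Step 2.} Take a slice $f$ of degree $3$, in the variables numbered $1,2,n$, with $\ord_Wf=m$. By \eqref{ind}, Step 1 and Lemma \ref{FJ} (2), all $\nabla_{\nu\xi}f$ lie in $I^{m+1}$. Hence so do all $\nabla_{y\xi}f$, where $y=c_0x_1+c_1x_2+c_2x_3$.

By Lemma \ref{cubic}, the leading term of $f$ has a nonzero restriction $\overline f$ to some generic point of $W'$. It is a homogeneous polynomial of degree $m<p$ in $c_0,c_1$. By Lemma \ref{local} and \eqref{conn}, the operators $\nabla_{yx_2}$ and $\nabla_{yx_1}$ act on such polynomials as
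\[
\frac\gamma2\,c_0\frac{\partial}{\partial c_1}\qquad\text{and}\qquad\gamma\Big(k+c_0\frac{\partial}{\partial c_0}+\frac{c_1}{2}\frac{\partial}{\partial c_1}\Big).
\]
Both kill $\overline f$. The first shows that $\overline f$ is a multiple of $c_0^m$, and the second then gives $k+m\equiv0$ mod $p$. So $2m\equiv i$ mod $p$, which contradicts $0\le2m<i<p$.
\end{proof}

\subsection{Forms on the non-ordinary surface}
In this subsection $n=2$.

\begin{Lem}\label{van}
If $2\le a\le(p-1)/2$, then $H^0(V,\Sym^aE\otimes\lambda^{1/2})=0$.
\end{Lem}
\begin{proof}
The closure of $V$ in $\overline X_2$ meets the boundary in elliptic curves of negative self-intersection, on which $E$ is an extension of trivial bundles. So a section on $V$ has no pole along these curves. It therefore suffices to show
\begin{equation}\label{two}
H^0(\overline X_2,\Sym^aE\otimes\lambda^{1/2})=0,\qquad H^1(\overline X_2,\Sym^aE\otimes\lambda^{3/2-p})=0 .
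\end{equation}
We use the Deligne--Illusie argument, as Lan and Suh \cite{LS2} do for integral weights. Put $m=a-2$, and let $C^\bullet=\Sym^m(E\oplus E^\vee)\otimes\Omega^\bullet_{\overline X_2}(\log)$ be the Hodge-graded logarithmic de Rham complex of $\Sym^m\mathcal H$. The bundle $\Sym^m\mathcal H$ is a logarithmic Fontaine--Faltings module of weight $m$ \cite{Fa}, and $m+3<p$. Hence the direct image of its de Rham complex under Frobenius is quasi-isomorphic to $C^\bullet$ (\cite{Fa,OV}, see also \cite{Sch}). It follows that
\[
\dim\mathbb H^q(C^\bullet\otimes\lambda^{-l})\le\dim\mathbb H^q(C^\bullet\otimes\lambda^{-pl})\qquad(l\in\tfrac12\Z).
\]
Cuspidal extensions of automorphic bundles have no higher direct images on the minimal compactification \cite{La}, where $\lambda^{1/2}$ is ample. By Serre duality, $\mathbb H^2(C^\bullet\otimes\lambda^{-l})$ vanishes for large $l$, and hence for all $l>0$.

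The complex $C^\bullet$ is the direct sum of its graded pieces. The piece of Hodge degree $m+2$ begins in degree $2$, where its kernel contains $\Sym^aE\otimes\lambda$. The piece of Hodge degree $1$ is the injection $\Sym^{m-1}E^\vee\otimes E\to\Sym^mE^\vee\otimes\Sym^2E$, whose cokernel is $\Sym^aE\otimes\lambda^{-m}$. Taking $l=1/2$ and $l=p-m-3/2$ gives \eqref{two}.
\end{proof}

\begin{Prop}\label{surface}
Let $h\ne0$ be a section of $\lambda^k$ on $V$, with $k\in\frac12\Z$ and $i=i(k)$. Suppose that $\nabla_{22}h=0$ and that $b^m$ divides $h$. Then
\[
k=\frac{p-1}2(i+e'p)+lp
\]
for some integer $e'\ge m$ with $e'\equiv i$ mod $2$ and some $l\in\frac12\Z_{\ge0}$, such that $l\ge1$ if $e'<i$.
\end{Prop}
\begin{proof}
Write $h=b^{m'}h_1$ with $m'\ge m$, where $h_1$ is nonzero on some component $Z$ of $W$. Write the weight of $h_1$ as $\sigma(p-1)+lp$ with $0\le\sigma<p$ and $l\in\frac12\Z$. By \eqref{ident} and Lemma \ref{local} (3), we have locally
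\begin{equation}\label{h0}
h_1=h_0\,s^{-2\sigma}\chi^p,\qquad\partial_{22}h_0=0,
\end{equation}
where $\chi$ generates $\lambda^l$.

By \cite{MB,KO}, $Z$ is a projective line with $\Lie|_Z=\cO(1)\oplus\cO(-p)$. The map $[p]$ factors through a map $\cO(-p)^{(p)}\to\cO(1)$, which has simple zeros at the $p^2+1$ superspecial points. Near such a point, let $x_1$ generate $\cO(-p)$. Then $\varpi|_Z$ has a simple pole, and $\gamma|_Z$ has a zero of order $p$ because $s=\varphi(x_2)$ on $Z$. Also $h_0|_Z$ is a $p$-th power, since $\partial_{22}$ is tangent to $Z$. Thus $h_1|_Z$ has order $\equiv\sigma$ mod $p$ at each superspecial point. Comparing degrees gives $(\sigma(p-1)+lp)(p-1)\ge\sigma(p^2+1)$, that is,
\begin{equation}\label{slope}
l(p-1)\ge2\sigma .
\end{equation}
Write $m'+2\sigma=i+tp$ with $t\ge0$, and put $e'=m'+t$. This proves everything except the last assertion.

If $e'<i$, then $\sigma>0$, so $l>0$. Suppose that $l=1/2$. Then $a:=2\sigma\le(p-1)/2$ by \eqref{slope}. On the smooth part of $V$, the kernel of $\partial_{22}$ is free over $\cO_V^p$ with basis $1,c_1,\dots,c_1^{p-1}$. So $h_0$ is a polynomial of degree $<p$ in $c_1$ over $\cO_V^p$. Since $s=x_2^{(p)}-c_1x_1^{(p)}$, a change of $x_1$ changes $c_1$ by a fractional linear transformation over $\cO_V^p$. By Bol's identity,
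\[
h_2=\frac{d^{a+1}h_0}{dc_1^{a+1}}\;s^{a+2}\,\varpi^{p(a+1)}\chi^p
\]
is independent of the choices. It is a section on $V$ killed by $\nabla_{22}$, of weight $k_2=(p(a+1)+a+2)/2<\beta$. As $i(k_2)=p-a-2$ is odd, the part already proved shows that $h_2=0$.

Hence $h_0$ has degree at most $a$. By \eqref{h0}, $h_1$ is then the restriction to $L\subset\Lie^{(p)}$ of $G^{(p)}$, for a unique section $G$ of $\Sym^aE\otimes\lambda^{1/2}$. This section extends to $V$ by normality, contradicting Lemma \ref{van}.
\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}
We may assume that $F$ has weight $k=w(F)$, so that $F|_V\ne0$, and that $i=i(k)$ satisfies $1\le i\le p-1-j$. We must show that $k\ge\kappa_j(i)$. Passing to a slice, we may assume that $n=j+1$.

\medskip\noindent
\emph{The case $j=1$.} By Lemma \ref{hor} (2), $b^i$ divides $F|_V$. So $k\ge i\beta$.

\medskip\noindent
\emph{The case $j=2$, $i$ odd.} Let $\phi_m$ be the coefficients of degree $2$. If $\phi_m|_V\ne0$ for some $m\not\equiv0$, then Lemmas \ref{dec} and \ref{hor} (2) give $k-\frac12\ge(i+1)\beta$. If $d\phi_m|_V\ne0$ for some $m\equiv0$, it is divisible by $b^{(i+p)/2}$ by Lemma \ref{three}. Evaluating at a torsion point and wedging with a gradient, we get $k+\frac32\ge\frac{i+p}2\beta\ge(i+2)\beta$. Otherwise, take a slice of degree $2$ in the variables numbered $1,3$ which is nonzero on $V$. By Lemma \ref{FJ} (2), it satisfies the hypothesis of Lemma \ref{hor} (1) with exponent $1$. So $k\ge i\beta$ in each case.

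\medskip\noindent
\emph{The other cases.} Here $\kappa_j(i)\le(p^3-3p+6)/4\le(p^3-9)/4$, so we may assume that $k<(p^3-9)/4$.

If some coefficient of degree $1$ and index $\not\equiv0$ is nonzero on $V$, use Lemma \ref{dec} with an index of size $1$ to replace the form by a theta component which is nonzero on $V$. Repeat this as long as possible, say $r$ times. We obtain a form $F'$ of degree $n-r$, rank $<n-r$ and weight $k-r/2$, with $i(k-r/2)=i+r$. Its degree is at least $2$, by \eqref{katz}.

By Proposition \ref{mult}, $\ord_WF'\ge(i+r)/2$. Let $h\ne0$ be the restriction to $V$ of a slice of $F'$ of degree $2$. Since the process has stopped, Lemma \ref{FJ} (2) gives $\nabla_{22}h=0$. Proposition \ref{surface} now yields
\[
k=\frac{p-1}2(i+e'p)+\varepsilon'p,\qquad e'\ge\frac{i+r}2,\quad e'\equiv i+r\bmod2,\quad\varepsilon'=l+\frac r2\in\Z_{\ge0},
\]
where $l\ge1$ if $e'<i+r$.

We compare $(e',\varepsilon')$ with $(e,\varepsilon)$. We have $e'\ge\lceil i/2\rceil$. If $i\equiv2$ mod $4$, then $e'=i/2$ would force $r=0$, against the parity condition. Hence $e'\ge e$ always. If $e'>e$, then $k\ge\kappa_j(i)$ because $\varepsilon\le2\le(p-1)/2$. If $e'=e$ and $\varepsilon>0$, then $e<i$, so $\varepsilon'\ge1+r/2$. When $i\equiv3$ mod $4$, the number $e$ is even, so $r$ is odd and $\varepsilon'\ge2$. Thus $\varepsilon'\ge\varepsilon$, and $k\ge\kappa_j(i)$. \qed

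\medskip
Theorem \ref{main} (2) is proved in Section \ref{sec4}.

\subsection{Proofs of Theorem \ref{classical} and Corollary \ref{exact}}
Let $k\ge n+2$. Since $p\ge n(n+1)/2$, the sheaf of cusp forms of weight $k$ on $\overline X_g$ has vanishing $H^1$ for all $g\le n$ \cite{LS1}. Hence any lift to the Witt vectors of the boundary values of a form extends to a lift of the form. Applying this to the strata of the minimal compactification in order of increasing degree, we see that every form of weight $k$ lifts.

Let $\ell\nmid2N$ be a prime which is a primitive root mod $p$. As $2n<p-1$, the index of $\Gamma^{(n)}(N\ell)$ in $\Gamma_1^{(n)}(N)$ is prime to $p$, so we can average lifts. Classical forms on $\Gamma_1^{(n)}(N)$ have a basis with rational coefficients. Therefore the forms of weight $k\ge n+2$ on $\Gamma_1^{(n)}(N)$ are spanned by the reduction of $M_k(\Gamma_1^{(n)}(N))_{\Z_{(p)}}$.

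Let $F$ be as in Theorem \ref{classical}, and let $k\in\Omega_j$ be the filtration $w$ of its reduction. If $\omega_N(F)\ne k$, then $k\le n+1$ and $\omega_N(F)=k+p-1$. Since $2k<p$, this forces $2\le2k\le j$. Then $2\omega_N(F)\equiv2k-2$ mod $p$, so again $\omega_N(F)\in\Omega_j$.

Conversely, let $k\in\Omega_j$. If $k\le n+1$, then $2k\le j$ and we take $\vartheta(2Z)^{2k}$. Otherwise take the form of level $N$ given by Theorem \ref{main} (2), and substitute $NZ$ for $Z$ to obtain a form on $\Gamma_1^{(n)}(N^2)$. The kernel of $\Theta^{[j+1]}$ is defined over $\F_p$. So it contains the reduction of a classical form of weight $k$ which is not divisible by $A$. This proves Theorem \ref{classical}.

If a form of weight $k$ has rank $j$, then $2k-j\in p\Z_{\ge0}+2(p-1)\Z_{\ge0}$ by Lemma \ref{dec} and \eqref{katz}. Conversely, let $2k-j=dp+2t(p-1)$ with $d,t\ge0$, and choose positive integers $m_1<\dots<m_j$ prime to $p$. Then $A^t\vartheta^{dp}\prod_a\vartheta(m_aZ)$ has weight $k$ and rank $j$. If also $k\in\Omega_j$, then at a suitable level the forms of rank $<j$ and the multiples of $A$ cut out two proper subspaces of the kernel in weight $k$. These cannot cover it, which proves the corollary. \qed

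\section{On traces from the Igusa covering}\label{sec4}
\subsection{The functions $H_\mu$}
Let $n\ge2$. Let $\cK\to X_n$ be the scheme of linear forms $\mu$ on $\Lie$ with $\mu(\xi^{[p]})=\mu(\xi)^p$. It is the Cartier dual of the kernel of Frobenius, so we may identify it with the kernel of Verschiebung in $B^{(p)}$. At the cusp, $\mu$ is a vector in $\F_p^n$ and corresponds to the point $q^\mu$ of $B^{(p)}$. The nonzero $\mu$ form an \'etale covering $Y$ of $X_n\setminus V$.

Take $S=V$. Let $K$ be the fraction field of $R$, and extend $v=\ord_V$ to $\overline K$. A point $\mu$ over $\overline K$ is determined by $u=\mu(x_1)$, which is a root of
\[
P(U)=U^{p^n}-\sum_{a<n}c_aU^{p^a}.
\]
There are $p-1$ roots with $v(u)=1/(p-1)$. We call these $\mu$ \emph{small}; with $0$ they form the line annihilating $\cN$. The other nonzero roots are units, and we call those $\mu$ \emph{large}.

For large $\mu$, the residue of $u$ is inseparable over the function field of $V$. Indeed, otherwise $P(u)=0$ would give $\sum_{a\ge1}u^{p^a}dc_a=0$ on $V$, against Lemma \ref{local}. So $p$ divides $[K(u):K]$, and conjugate integral elements have the same residue. Thus, for any function $f$ on $Y$ and any integer $m$,
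\begin{equation}\label{trace}
v(f_\mu)\ge m\text{ for all large }\mu\quad\Longrightarrow\quad v\Big(\sum_{\mu\text{ large}}f_\mu\Big)>m .
\end{equation}
Put $\rho=(p+1)/(p-1)$.

\begin{Prop}\label{H}
There is a regular function $\mu\mapsto H_\mu$ on $Y$ with the following properties. Its expansion at the cusp is $q^{-\mu\,{}^t\!\mu/2}$ times a $p$-th power. Moreover $v(H_\mu)\ge-p$ for large $\mu$, and $v(H_\mu)=-p\rho$ for small $\mu$.
\end{Prop}
\begin{proof}
\emph{Step 1.} Let $\Delta\subset B$ be the divisor of the Riemann theta function $\vartheta(z)$, and let $\xi,\xi'\in\Lie$. Since $B$ acts trivially on $H^1(B,\cO)$, there is locally on $X_n$ a function $\wp_{\xi\xi'}\in H^0(B,\cO(2\Delta))$ such that $\wp_{\xi\xi'}-D_\xi D_{\xi'}\log t$ is regular for every local equation $t$ of $\Delta$. It is unique up to a function on the base.

The $D_\xi$ preserve $H^0(B,\cO(p\Delta))$. Over $Y$, let $\mathrm{pr}_\mu$ be the projector to the eigenspace on which $D_\xi=\mu(\xi)$. With $D=D_{x_1}$, it is given by the polynomial
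\begin{equation}\label{pr}
\mathrm{pr}_\mu=-c_0^{-1}\,\frac{P(D-u)}{D-u}.
\end{equation}
It kills functions on the base, and $D_{\xi''}\wp_{\xi\xi'}$ is symmetric in $\xi,\xi',\xi''$ up to such functions. Hence
\[
\mathrm{pr}_\mu\wp_{\xi\xi'}=\mu(\xi)\mu(\xi')\,g_\mu
\]
for a unique section $g_\mu$ of $\cO(p\Delta)$ over $Y$, independent of all choices.

\emph{Step 2.} Extend $v$ to functions on $B$ as the order along the special fibre. By \eqref{pr}, $v(g_\mu)\ge-1$ for large $\mu$. We claim that $v(g_\mu)=-1-2v(u)=-\rho$ for small $\mu$. For this we must show that $(P(D)/D)\wp_{x_1x_1}$ is nonzero over $V$.

It suffices to check this at one point $B_1\times B_2$, with $B_1$ a supersingular elliptic curve and $B_2$ ordinary. There $\wp_{x_1x_1}=\wp_1+\wp_2$, where $\wp_a$ is a function on $B_a$ and $\wp_1$ has one double pole. Also $P=P_2^p$, where $P_2$ is the analogous polynomial for $B_2$, and $D^p=0$ on $B_1$. So our expression equals $-c_1D^{p-1}\wp_1$, with $c_1\ne0$. If it vanished, then $D^{p-2}\wp_1$ would be the $p$-th power of a function on $B_1$ with a single simple pole. This is impossible.

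\emph{Step 3.} Let $z_0$ be the point of $B$, over a purely inseparable extension, which Frobenius maps to $-\mu/2\in\cK\subset B^{(p)}$. We put $H_\mu=g_\mu(z_0)^p$.

At the cusp, the eigenvectors of the $D_\xi$ among the theta functions of order $p$ are $\theta_\mu(z)=\sum_{x\equiv\mu\,(p)}q^{x\,{}^t\!x/2p}\zeta^x$, and $\theta_0=\vartheta(z)^p$. Therefore $g_\mu=c\,\theta_\mu/\theta_0$, where $c\,q^{\mu\,{}^t\!\mu/2p}$ is a quotient of series with $p$-integral exponents. The point $z_0$ is $\zeta=q^{a/p}$ with $a\in\Z^n$ and $2a\equiv-\mu$ mod $p$. Completing the square gives
\[
g_\mu(z_0+z)=c\,\theta_a(-z)/\theta_a(z),\qquad\theta_a(0)\ne0 .
\]
So $H_\mu=c^p$ is a well-defined rational function on $Y$ with the required expansion. The same formula gives $g_\mu(z_0+z)g_\mu(z_0-z)=g_\mu(z_0)^2$. Translation and inversion preserve the order along the special fibre of an abelian scheme. Hence $H_\mu$ has $p$ times the order of $g_\mu$, for every divisorial valuation centred on $X_n$. This proves the regularity on $Y$ and the assertions on $v$.
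\end{proof}

We put
\[
h_\mu=\sum_{\alpha\in\F_p^\times}H_{\alpha\mu},\qquad h'_\mu=\sum_{\alpha\in\F_p^\times}\alpha^2H_{\alpha\mu}.
\]
For small $\mu$, the field $K(u)$ is totally ramified of degree $p-1$. The derivation $\delta=-2u^{-2}\partial_{11}$ of $K(u)$ satisfies $\delta H_{\alpha\mu}=\alpha^2H_{\alpha\mu}$. Since $\partial_{11}c_0$ is a unit,
\begin{equation}\label{delta}
v(\delta f)\ge v(f)-\rho,\qquad\text{with equality if }v(f)\notin p\Z_{(p)} .
\end{equation}

\begin{Lem}\label{hh}
For small $\mu$ we have $v(h'_\mu)=-p\rho$ and $v(h_\mu)=-(p+1)$.
\end{Lem}
\begin{proof}
Up to sign, $h_\mu$ and $h'_\mu$ are the components of $H_\mu\in\bigoplus_{d\bmod p-1}u^dK$ in $K$ and in $u^{-2}K$. As $v(H_\mu)=-(p+2)-2/(p-1)$, we get $v(h'_\mu)=-p\rho$ and $v(h_\mu)\ge-(p+2)$. From $\delta h_\mu=h'_\mu$ and \eqref{delta} we get $v(h_\mu)\le-(p+1)$. So $v(h_\mu)$ is prime to $p$, and equality holds in \eqref{delta}.
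\end{proof}

\subsection{Proof of Theorem \ref{main} (2)}
The form $\vartheta$ is nonzero on $V$, since its weight is less than $p-1$. If $2k\equiv r$ mod $p$ with $0\le r\le j$, then $\vartheta^{2k}$ has rank $\le j$ and filtration $k$. Filtrations add in products, because $V$ is irreducible. Multiplying by $\vartheta^{2p}$ therefore raises the filtration by $p$ without raising the rank. It remains to realize each $\kappa_j(i)$.

Below, $\sum'$ denotes a sum over the lines $\F_p\mu$. A section $G$ of $\lambda^k$ on $X_n\setminus V$ gives, by the Koecher principle, a form $A^{-v(G)}G$ of the same rank and of filtration $k-(p-1)v(G)$.

\paragraph{Rank one, $i$ even.} Put $G_{2t}=\sum'h_\mu^t$. The exponents in each term are multiples of $\mu\,{}^t\!\mu$ mod $p$, so $G_{2t}$ has rank $\le1$. The small line contributes valuation $-t(p+1)$, and the others at least $-tp$. We obtain filtration $2t\beta$.

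\paragraph{Rank one, $i=1$.} Let $\ell$ be a prime which is not a square mod $p$. The substitution $Z\mapsto\ell Z$ is induced by an isogeny of degree prime to $p$. It turns $h_\mu$ and $G_2$ into functions $h^-_\mu$ and $G_2^-$ with the same valuations as above. By Lemma \ref{hor} (2), both $A^{p+1}G_2$ and $A^{p+1}G_2^-$ restrict on $V$ to nonzero constant multiples of $b^2$. So there is a constant $c$ with $v(G_2-cG_2^-)\ge-p$.

The form $A^p(G_2-cG_2^-)$ has rank $\le1$ and weight divisible by $p$. The $\partial_{\nu\xi}$ span the tangent space of $V$, so Lemma \ref{hor} (2) shows that its restriction to $V$ is a $p$-th power $g^p$. The closure of $V$ in $\overline X_n$ is normal, by the description in the proof of Lemma \ref{FJ}. Hence $g$ is a regular section of $\lambda^{p-1}$ on this closure.

We have $H^1(\overline X_n,\cO)=0$. Indeed, $\Gamma^{(n)}(N)$ is generated by the $N$-th powers of transvections \cite{Me}, which are loops around the boundary. So $\overline X_n$ is simply connected in characteristic zero. The scheme $\mathrm{Pic}^\tau$ of a smooth proper scheme over the Witt vectors is flat for $p>2$ \cite{Ra}, and hence it is trivial here.

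Therefore $g$ extends to a form $\widetilde g$ of weight $p-1$. Put
\[
f_\mu=h_\mu-ch_\mu^--(\widetilde g/A)^p,\qquad G_1={\sum}'f_\mu=G_2-cG_2^--(\widetilde g/A)^p .
\]
Then $G_1$ has rank $\le1$ and $v(G_1)>-p$. For small $\mu$, the projection $(G_1)_0$ is $f_\mu$. Moreover $\delta^{(p-1)/2}f_\mu=h_\mu+ch_\mu^-$, which has valuation $-(p+1)$. By \eqref{delta},
\[
-p<v(G_1)\le v(f_\mu)\le-(p+1)/2 .
\]
Put $m=-v(G_1)$. The form $A^mG_1$ has weight $m(p-1)<2\beta$, and $i(m(p-1))=2m-p$ lies between $1$ and $p-2$. Lemma \ref{hor} (2) forces $2m-p=1$. Hence $v(G_1)=v(f_\mu)=-(p+1)/2$, and we obtain filtration $\beta$.

\paragraph{Rank one, $i$ odd.} Put $G_{2t+1}=\sum'f_\mu h_\mu^t$, which has rank $\le1$. The small line contributes valuation $-(2t+1)(p+1)/2$. Let $G'$ be the sum over the large lines. By \eqref{trace}, $v(G')>-p(t+1)$, and the same bound holds for $G'_0$ and $G'-G'_0$.

A large $\mu$ does not annihilate $\cN$. So $G'_0$ involves only the eigenvalue $T=0$, and is a $p$-th power. The remainder $G'-G'_0$ equals $G_{2t+1}-(G_{2t+1})_0$. If it is nonzero, its valuation is $\equiv1/2$ mod $p$ by Lemmas \ref{FJ} and \ref{dec}. Consequently
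\[
v(G')\ge-p(t+1)+\frac{p+1}2>-\frac{(2t+1)(p+1)}2 .
\]
We have now found, for each $1\le i\le p-2$, a form $F_i$ of rank $\le1$ whose weight and filtration are $i\beta$. This settles all cases with $\varepsilon=0$.

\paragraph{Rank two.} Let $0<2t<p-1$, and let $\cL$ be $\cO(\Delta)$ rigidified along the zero section. Choose large integers $m_1,m_2$ prime to $p$ with $p^2\mid m_1+m_2$. Let $\vartheta_a$ be classical theta functions of order $m_a$, that is, sections of $\cL^{m_a}\otimes\lambda^{1/2}$. Since $[p]^*\cL=\cL^{p^2}$, the bundle $\cL^{m_1+m_2}$ is trivial on the $p$-torsion. So the Frobenius twist of $\vartheta_1\vartheta_2$ restricts to a section $\eta$ of $\lambda^p$ on $\cK\subset B^{(p)}$.

At the cusp, $\eta_\mu$ is $\vartheta_1(pZ,Z\mu)\vartheta_2(pZ,Z\mu)$ times a $p$-th power. Its exponents are congruent mod $p$ to matrices $\mu\,{}^t\!x+x\,{}^t\!\mu$. For fixed $\mu$ these form a group of matrices of rank $\le2$, which contains $\mu\,{}^t\!\mu$.

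On the connected component of $\cK$ over $R$, write $\eta=\sum_{d<p}r_du^d\varpi^p$ with $r_d\in R$. For large $m_1,m_2$ the sections $\eta$ span $\cO_\cK\otimes\lambda^p$ over $R$, so we may assume that $r_{2t}$ is a unit. Then $\eta'_\mu=\sum_\alpha\alpha^{-2t}\eta_{\alpha\mu}$ has valuation $2t/(p-1)$ for small $\mu$, and valuation $\ge0$ for large $\mu$. The sums
\[
{\sum}'\eta'_\mu(h'_\mu)^t\qquad\text{and}\qquad{\sum}'\eta'_\mu(h'_\mu)^th_\mu
\]
are well defined, of weight $p$ and rank $\le2$. By Lemma \ref{hh} the small line dominates, and their valuations are $-t(p+2)$ and $-t(p+2)-(p+1)$. We obtain the filtrations
\[
\frac{p-1}2(4t+2tp)+p\qquad\text{and}\qquad\frac{p-1}2\big(4t+2+(2t+2)p\big)+p .
\]
These are $\kappa_j(4t)$ and $\kappa_j(4t+2)$ for $j\ge2$.

\paragraph{Rank three.} Multiply the first of these two forms by $F_1$ or by $\vartheta^{p+1}$. The products have rank $\le3$. Their filtrations are $\kappa_j(4t+1)$ and $\kappa_j(4t-1)$ for $j\ge3$. This completes the proof of Theorem \ref{main}. \qed

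\section{Examples}\label{sec5}
\subsection{Degree two and level one}
In degree $2$ we can also fix the level. Here constants are given filtration $0$.

\begin{Prop}
Let $p\ge7$ and $1\le i=i(k)\le p-2$. There is a form $F$ of degree $2$ and level $1$ with $\Theta(F)\equiv0$ mod $p$ and $\omega_1(F)=k$ if and only if $k=i\beta+lp$, where $l$ is the filtration of some form of degree $2$ and level $1$.
\end{Prop}
\begin{proof}
By \cite{Ic}, all forms of level $1$ lift to characteristic zero, and they form a hypersurface ring of dimension $4$. In Section \ref{sec4}, take for $\ell$ a primitive root mod $p$. Then the level of $F_i$ divides a power of $2\ell$, so its group has index prime to $p$ in $\mathrm{Sp}_2(\Z)$. The restriction $F_i|_V$ is a nonzero constant multiple of the invariant section $b^i$. After averaging, we may thus assume that $F_i$ has level $1$. The forms $F_iG^p$ give all the stated filtrations.

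Conversely, let $F$ have weight and filtration $k$. By Lemma \ref{hor} (2), $(F/F_i)|_V$ is regular and killed by all $\nabla_{\nu\xi}$. So it is the $p$-th power of an invariant section $g\ne0$ of some $\lambda^l$. The ring of forms of level $1$ modulo $A$ is Cohen--Macaulay, and the boundary has codimension $2$ in it. Hence $g$ is the restriction of a form of level $1$ and filtration $l$.
\end{proof}

For $p=7$ the possible $l$ are $0,4,8,10,12,\dots$. The exceptional filtrations below $100$ are therefore
\[
24,\,52,\,80,\,94\ \ (i=1),\qquad48,\,76\ \ (i=2),\qquad72\ \ (i=3),\qquad96\ \ (i=4).
\]
For $p=11$ and $p=13$ we get only $60$ and $84$, and for $p\ge17$ none. These are exactly the exceptions computed in \cite{BKT} for $p\ge7$. Those computed for $p=5$ also lie in $\Omega_1$. However, $12\in\Omega_1$ is not among them, so the level in Theorem \ref{main} (2) cannot always be taken to be $1$.

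\subsection{A table of first filtrations}
The values of $\kappa_j(i)$ for $p=11$ are as follows. For $j>3$, one takes the entries of the last row with $i\le10-j$.
\begin{center}
\begin{tabular}{c|ccccccccc}
$i$&1&2&3&4&5&6&7&8&9\\\hline
$j=1$&60&120&180&240&300&360&420&480&540\\
$j=2$&60&120&180&141&300&261&420&271&\\
$j=3$&60&120&147&141&201&261&277&&
\end{tabular}
\end{center}

\end{document}
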